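\documentclass[prl,aps,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Dissipative preparation of entanglement without a cooperativity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipative schemes that entangle two atoms in a classically driven optical cavity leave a stationary error of order $1/C$, where $C$ is the cooperativity. We show that one auxiliary atom removes this limit. It exchanges photons with the two atoms through both polarization modes of the cavity, and an interference lets it fall into a dark level only when they form a singlet. For every $C>0$, the error of the unique fixed point can be made as small as desired, at the expense of slower convergence. The scheme uses constant drives, vacuum reservoirs and no measurement. We prove an error bound for the full master equation, and we also prove that two weakly driven $\Lambda$-atoms alone cannot improve on the $1/C$ scaling.
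\end{abstract}

\maketitle

Most protocols in quantum information consume Bell pairs, and work only as well as those pairs can be made \cite{Horodecki}. For atoms in an optical cavity, the attainable quality is usually set by the cooperativity $C=g^2/\kappa\gamma$, which compares the atom-cavity coupling $g$ with the rates of cavity loss $\kappa$ and spontaneous emission $\gamma$. Unitary protocols reach a fidelity $F$ with $1-F\propto C^{-1/2}$ \cite{Pellizzari,SM}.

Engineered dissipation \cite{Kraus,VWC} does better. Kastoryano, Reiter and S\o rensen showed that two $\Lambda$-atoms can be made to relax to the singlet with $1-F\approx3.5/C$ \cite{KRS}. Later schemes lowered the error \cite{Busch,RKS}, down to $3/(2C)$ for equal branching ratios \cite{RKS}, but the scaling has stayed the same up to the most recent proposals \cite{Alba}. Since optical cavities typically have $C\lesssim100$, this leaves an error at the percent level, however long one waits. Its origin is that the light which pumps the atoms into the singlet keeps shining on them once they are there.

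In this letter, we give a scheme in which that light turns itself off. The two qubit atoms see no laser. They receive photons only from a third atom in the same cavity, which is driven while it is in a working level $\ket w$. Scattering of these photons moves the qubits at random between the triplet states and the singlet $\ket S=(\ket{01}-\ket{10})/\sqrt2$. The third atom can also decay to an undriven level $\ket d$, by two interfering paths. We make the paths cancel for all three triplet states at once, while they do not cancel for the singlet. The atom therefore goes dark only when the singlet has been reached. A slow reset from $\ket d$ to $\ket w$ erases all memory of the initial state.

Cavity loss and spontaneous emission now only cause failed attempts, which cost time. As a result, \emph{for any $C>0$ the stationary error tends to zero} as the drive and the reset are weakened. The qubits have the same levels and decay as in Ref.~\cite{KRS}, and the third atom has the same $g$ and $\gamma$ as the qubits. The added resources are that atom and the second polarization mode. We show below that some addition is necessary: two weakly driven $\Lambda$-atoms are limited to the $1/C$ scaling with any number of modes.

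Several earlier ideas are close to ours. An auxiliary atom heralds gates in Ref.~\cite{Borregaard}, and heralds states with an error exponentially small in $C$ in Ref.~\cite{Ramette}. We borrow its role as photon source and flag from these works, which require a measurement and postselection. Other schemes rely on photodetection or feedback \cite{Metz,Carvalho}. Conditional operations have been built into abstract master equations for distillation \cite{Vollbrecht} and timing \cite{KWE}. Among autonomous cavity schemes, that of Qin \emph{et al.}\ reaches $1-F\approx6e^{-2r_p}/C$ using an intracavity parametric amplifier and a squeezed reservoir with squeezing parameter $r_p$ \cite{Qin}. That error vanishes only for infinite squeezing. To our knowledge, ours is the first cavity scheme to remove the error floor with neither detection nor nonclassical input light.\\

We describe the system by a time-independent Lindblad equation,
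\begin{equation}
\dot\rho=-i[H,\rho]+\sum_L\Big(L\rho L^\dag-\tfrac12\{L^\dag L,\rho\}\Big). \label{ME}
\end{equation}
The aim is to obtain an effective jump operator proportional to $\ket d\bra w\otimes\ket S\bra S$, together with processes that mix singlet and triplets only while the third atom is working. All population then collects in $\ket d\ket S$, up to the effect of the reset.

The setup is as follows. Atoms $j=1,2,3$ each have a ground doublet $\ket0,\ket1$ and an excited state $\ket e$. Two degenerate modes $a_m$ ($m=0,1$), such as the circular polarizations of a Fabry-P\'erot cavity, couple $\ket m$ to $\ket e$. Atom 3 has in addition the stable levels $\ket w,\ket d$ and an excited level $\ket x$ that does not couple to the cavity. In a rotating frame, $H=H_0+V_++V_-$, with $V_-=V_+^\dag$ and
\begin{align}
H_0={}&\delta\sum_m a_m^\dag a_m+\Delta\sum_{j=1}^3\ket e_j\bra e\notag\\
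&+\Big[g\sum_m J_m^\dag a_m+\lambda\ket x_3\bra e+\text{h.c.}\Big],\\
V_+={}&\tfrac12\big(\Omega\ket e_3\bra w+\Omega'\ket x_3\bra w\big).
\end{align}
Here $J_m=\sum_{j=1}^3\ket m_j\bra e$. The classical drives $\Omega$ and $\lambda$ are positive, and $\Omega'$ is complex.

The \emph{fast} Lindblad operators are $\sqrt\kappa\,a_m$, $\sqrt{\gamma/2}\,\ket m_j\bra e$ for $j=1,2$, $\sqrt\gamma\,\ket d_3\bra x$, and $\sqrt{\gamma_i}\,\ket i_3\bra e$ for $i=0,1,w$, with any branching $\gamma_0+\gamma_1+\gamma_w=\gamma$. Ordinary optical pumping of atom 3 supplies the \emph{slow} operators: a repump $\sqrt r\,\ket w_3\bra m$ and the reset $\sqrt\epsilon\,\ket w_3\bra d$. Let $N$ count photons plus excited atoms, and put $\mu=\min(\kappa,\gamma)$. Then $H_0$ conserves $N$, and $\Gamma\equiv\sum_{\rm fast}L^\dag L\ge\mu N$.\\

We first derive the effective dynamics for weak driving, and justify it afterwards. Following Refs.~\cite{KRS,RS}, define $K=H_0-i\Gamma/2$ and the map
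\begin{equation}
R=-K^{-1}V_+
\end{equation}
from $N=0$ to $N=1$. The effective jump operators are $LR$.

Let $T_{jk}$ exchange atoms $j$ and $k$. Take a qubit state $\chi$ with $T_{12}\chi=s\chi$, so that $s=+1$ for a triplet and $s=-1$ for the singlet. Put $\ket h=\ket\chi\ket e_3$ and $\ket{h'}=(T_{13}+T_{23})\ket h/\sqrt2$. Eliminating the one-photon amplitudes from $KR=-V_+$ leaves the operator $-\frac i2\tilde\gamma(1+M/\zeta)$ on states with one atom in $\ket e$, where $M=\sum_mJ_m^\dag J_m$ and
\begin{equation}
\tilde\gamma=\gamma+2i\Delta,\qquad
\zeta=\frac{(\gamma+2i\Delta)(\kappa+2i\delta)}{4g^2}.
\end{equation}
Note that $\zeta$ is never zero or a negative real number. The operator $M$ equals $2$ plus the sum of the two exchanges that move the excitation to another atom. Using $T_{12}T_{13}=T_{23}T_{12}$,
\begin{align}
M\ket h&=2\ket h+\sqrt2\ket{h'},\notag\\
M\ket{h'}&=\sqrt2\ket h+(2+s)\ket{h'}.
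\end{align}
Thus $\chi$ enters only through $s$. (The zero eigenvalue for $s=-1$ is the antisymmetric dark state of Ref.~\cite{Hebenstreit}.)

The atomic part of $R\ket\chi\ket w$ is therefore $\alpha_s\ket h+\beta_s\ket{h'}+y_s\ket\chi\ket x$, with $\beta_s=-\sqrt2\,\alpha_s/(\zeta+2+s)$ and
\begin{equation}
Z_s\alpha_s+2i\lambda y_s=-i\Omega,\qquad 2i\lambda\alpha_s+\gamma y_s=-i\Omega'.
\end{equation}
The complex linewidths of $\ket e_3$ appearing here are
\begin{equation}
Z_+=\tilde\gamma\,\frac{(\zeta+1)(\zeta+4)}{\zeta(\zeta+3)},\qquad
Z_-=\tilde\gamma\,\frac{\zeta+3}{\zeta+1}.
\end{equation}
The total decay rate of all components other than $\ket x$ is $|\alpha_s|^2\re Z_s$, so $\re Z_s\ge\gamma$. Solving,
\begin{equation}
\alpha_s=-\frac{i\gamma\Omega+2\lambda\Omega'}{\gamma Z_s+4\lambda^2},\qquad
y_s=-\frac{iZ_s\Omega'+2\lambda\Omega}{\gamma Z_s+4\lambda^2}. \label{amps}
\end{equation}

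We now choose
\begin{equation}
\Omega'=2i\lambda\Omega/Z_+,\qquad 4\lambda^2=\gamma|Z_+|. \label{null}
\end{equation}
The first condition gives $y_+=0$ for every triplet state. The second merely gives a good constant below. The singlet amplitude is $y_-=-2\lambda\Omega\theta/(\gamma Z_-+4\lambda^2)$, where
\begin{equation}
\theta=1-\frac{Z_-}{Z_+}=\frac{4}{(\zeta+1)^2(\zeta+4)}\neq0 .
\end{equation}
The effective decay of $\ket x$ is thus $\sqrt\gamma\,y_-\ket d\bra w\otimes\ket S\bra S$. It has exactly the required form at any cooperativity.

The remaining jumps provide the mixing. Cavity loss and the decays of atom 3 commute with $T_{12}$, as does $R$, and so conserve $s$. Emission by a qubit leaves that qubit maximally mixed and uncorrelated, so the pair ends in the singlet with probability $1/4$. Let $p_{ws}$, $p_{us}$ and $p_{ds}$ be the $N=0$ populations of sector $s$ with atom 3 in $\ket w$, in the doublet, and in $\ket d$. They obey the closed equations
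\begin{align}
\dot p_{ws}&=-(A_s+U_s)p_{ws}+rp_{us}+\epsilon p_{ds},\notag\\
\dot p_{us}&=(U_s-B_s)p_{ws}+B_{-s}p_{w,-s}-rp_{us},\notag\\
\dot p_{ds}&=A_sp_{ws}-\epsilon p_{ds}, \label{rates}
\end{align}
with $A_s=\gamma|y_s|^2$, $B_+=\frac14\gamma|\beta_+|^2$, $B_-=\frac34\gamma|\beta_-|^2$ and $U_s=(\re Z_s-\gamma_w)|\alpha_s|^2$. Under Eq.~(\ref{null}), $A_+=0$, while $A_-$ and $B_\pm$ are positive.

Since $\alpha_+=-i\Omega/Z_+$, a triplet undergoes jumps, or failed attempts, at the total rate
\begin{equation}
W=\Omega^2\re(1/Z_+)\ge U_+ .
\end{equation}
In the steady state $B_+p_{w+}=B_-p_{w-}$. The number of such attempts per arrival in $\ket d$ is therefore
\begin{equation}
n=\frac{WB_-}{A_-B_+}
=\frac{3\re Z_+}{\gamma}\Big|\frac{\zeta+3}{\zeta+1}\Big|^2\,
\frac{|\gamma+4\lambda^2/Z_+|^2}{4\lambda^2|\theta|^2}.
\end{equation}
Equation~(\ref{null}) gives $|\gamma+4\lambda^2/Z_+|\le2\gamma$, and hence
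\begin{equation}
n\le n_0\equiv\tfrac34\big|(\zeta+1)(\zeta+3)(\zeta+4)\big|^2 . \label{n0}
\end{equation}
Each attempt takes a mean time of at most $1/W+1/r$, to be compared with the time $1/\epsilon$ spent in $\ket d$. Each also starts a short transient, during which the interference is incomplete. These are the only errors at leading order, and they lead to our main result.

\emph{Fix $g,\kappa,\gamma>0$, the detunings and the ratio $r/W>0$, and impose Eq.~(\ref{null}). For all sufficiently small $\Omega>0$ and $\epsilon/W>0$, the full master equation (\ref{ME}) has a unique stationary state, which attracts every initial state. The singlet fidelity of atoms 1 and 2 in this state satisfies}
\begin{equation}
1-F\le n_0\Big(\frac\epsilon W+\frac\epsilon r+\frac W\mu\Big)\big[1+O(\Omega)\big], \label{main}
\end{equation}
\emph{where the remainder is uniform in $\epsilon$.}

For instance, $r=W$ and $\epsilon=W^2/\mu$ give $1-F=O(\Omega^2)$ at fixed $C$. The cooperativity affects only the prefactor. For $C\ge1/12$ a good choice of detunings is
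\begin{equation}
2\Delta/\gamma=2\delta/\kappa=\sqrt{12C-1}. \label{point}
\end{equation}
Then $|\zeta+k|^2=(k-3)^2+k/C$ for real $k$, so that
\begin{equation}
n_0=\frac9C\Big(1+\frac1{4C}\Big)\Big(1+\frac4C\Big). \label{n0C}
\end{equation}

We now prove the result, without truncating the photon number. Let $\rho$ be any stationary state, with $\epsilon\le W$. Write $\Pi_d$, $\Pi_x$, $\Pi_u$ for the projectors on $\ket d$, $\ket x$ and the doublet of atom 3, and $P_d$, $P_x$ for the populations of the first two. Put $\sigma=(1-\Pi_d)\rho(1-\Pi_d)$ and $q=\tr\sigma$. Coherences between $\ket d$ and the other levels do not enter the equation for $\sigma$. The flux through $\ket d$ is exactly
\begin{equation}
\Phi=\epsilon P_d=\gamma P_x, \label{flux}
\end{equation}
which implies $q>0$. We keep track of the factor $q$ in every estimate, since this makes the remainder uniform in $\epsilon$.

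Let $P_k$ be the probability of $N=k$, and $P_k^w$ its part with atom 3 in $\ket w$. The jumps from $N=k$ to $N=k-1$ must balance the coherent flow in the other direction. By the Cauchy-Schwarz inequality, $k\mu P_k\le2\|V_+\|(P_{k-1}^wP_k)^{1/2}$, or
\begin{equation}
P_k\le(2\|V_+\|/k\mu)^2P_{k-1}^w. \label{ladder}
\end{equation}
As $P_0^w\le q$, positivity shows that the block $\sigma_{kl}$ between $N=k$ and $N=l$ is $O(q\Omega^{k+l})$, and that the same block of $\Pi_d\rho\Pi_d$ is $O(\Omega^{k+l})$. Also $\epsilon=\epsilon q+\gamma P_x=O(q\Omega^2)$. All slow terms in the equation for $\sigma_{kl}$ are therefore $O(q\Omega^{k+l+2})$. The equations for the blocks $10$ and $11$ become
\begin{align*}
K\sigma_{10}+V_+\sigma_{00}&=O(q\Omega^3),\\
K\sigma_{11}-\sigma_{11}K^\dag+V_+\sigma_{01}-\sigma_{10}V_-&=O(q\Omega^4).
\end{align*}
On $N=1$ we have $\|e^{-iKt}\|\le e^{-\mu t/2}$, so both $K$ and $X\mapsto KX-XK^\dag$ have bounded inverses. Hence
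\begin{align}
\sigma_{10}&=R\sigma_{00}+O(q\Omega^3),\notag\\
\sigma_{11}&=R\sigma_{00}R^\dag+O(q\Omega^4). \label{blocks}
\end{align}
Inserting these into the block $00$ shows that the right-hand sides of the first two lines of Eq.~(\ref{rates}) are $O(q\Omega^4)$.

The state $\ket v=\ket S\ket d\ket{\rm vac}$, whose population is $p_{d-}$, can be left only by the reset. It is fed by the decay of $\ket S\ket x\ket{\rm vac}$, among other jumps. Subtracting its balance equation from Eq.~(\ref{flux}) gives
\begin{equation}
\epsilon(P_d-p_{d-})\le\gamma P_{x+}+\gamma\sum_{k\ge2}P_k, \label{false}
\end{equation}
where $P_{x+}$ is the $N=1$ population with atom 3 in $\ket x$ and the qubits in a triplet. By Eqs.~(\ref{ladder}), (\ref{blocks}) and $y_+=0$, the right-hand side is $O(q\Omega^4)$, and hence so is $\epsilon p_{d+}$. Up to terms $O(q\Omega^4)$, we then have
\begin{equation*}
B_+p_{w+}=B_-p_{w-},\quad rp_{us}=U_sp_{ws},\quad \Phi=A_-p_{w-}.
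\end{equation*}
Every rate here is a fixed multiple of $\Omega^2$, and $q=\sum_s(p_{ws}+p_{us})+O(q\Omega^2)$. For small $\Omega$ it follows that $q=O(p_{w-})=O(\Phi/W)$, and that
\begin{align}
Wp_{w+}&=n\Phi\,[1+O(\Omega^2)],\notag\\
p_{w+}+p_{u+}&\le n\Phi\Big(\frac1W+\frac1r\Big)[1+O(\Omega^2)]. \label{waiting}
\end{align}
Moreover, $R$ has no component with atom 3 in $\ket w$. Equation~(\ref{blocks}) thus gives $P_1^w=O(q\Omega^4)$, and Eq.~(\ref{ladder}) improves to $\sum_{k\ge2}P_k=O(q\Omega^6)$.

Next we bound the transient error $P_{x+}$. Let $E=(1+T_{12})/2$, and let $\Pi_*$ project on the $N=1$ states with atom 3 in neither $\ket w$ nor $\ket d$. The operator $D=E(\Pi_*-R)$ measures the deviation of the excited amplitude from its adiabatic value. By Eq.~(\ref{blocks}), $\tr D\rho D^\dag=O(q\Omega^4)$, and since $y_+=0$, $\tr\Pi_xD\rho D^\dag=P_{x+}$. The full no-jump Hamiltonian is $H'=K+V_++V_--\frac i2(r\Pi_u+\epsilon\Pi_d)$. Using $KR=-V_+$ on $N=0$ and $\Pi_*V_-=0$, we find
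\begin{align*}
DH'&=(K-\tfrac i2r\Pi_u)D+G,\\
G&=-ERV_--\tfrac i2rE\Pi_uR,
\end{align*}
with $\tr G\rho G^\dag=O(q\Omega^6)$. Stationarity of $\tr D\rho D^\dag$, the inequality $\Gamma\ge\gamma\Pi_x$, and Cauchy-Schwarz for the term containing $G$ give
\begin{equation*}
\gamma P_{x+}\le\sum_L\tr\big(DL\rho L^\dag D^\dag\big)+O(q\Omega^5).
\end{equation*}
Split $DL=E\Pi_*L-ERL$. The first part contributes $O(q\Omega^6)$, because only jumps from $N=2$ end in the range of $\Pi_*$. The second contributes at most $\|ER\|^2$ times the jump flux into $p_{w+}$. That flux equals the outflow $Wp_{w+}+O(q\Omega^4)$, and $\|ER\|^2\le W/\mu$ because $\Gamma\ge\mu$ on $N=1$. The cross term is $O(q\Omega^5)$. With Eqs.~(\ref{false}), (\ref{waiting}) and $\Phi\le\epsilon$, we obtain
\begin{equation}
P_d-p_{d-}\le nW/\mu+O(\Omega^3). \label{transient}
\end{equation}
Finally, $1-F\le(P_d-p_{d-})+p_{w+}+p_{u+}+O(q\Omega^2)$, where $q=O(\epsilon/W)$. Equations~(\ref{waiting}) and (\ref{transient}) therefore prove Eq.~(\ref{main}) for every stationary state. They also show that every stationary state has $\bra v\rho\ket v\ge2/3$ once $\Omega$ and $\epsilon/W$ are small.

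It remains to prove existence and convergence. We have $d\langle N\rangle/dt\le-\mu\langle N\rangle+2\|V_+\|$, and the states obeying a given bound on $\langle N\rangle$ form a compact set in trace norm. States of finite $\langle N\rangle$ are dense and the evolution is contractive, so every orbit has compact closure. Its time averages then have limit points, all of which are stationary. Now suppose that the trace distance between two orbits, which cannot increase, has a positive limit. A limit point of their difference is then a nonzero traceless Hermitian operator whose trace norm stays constant under the evolution. Its normalized positive and negative parts evolve into states with orthogonal supports at all times, so their weights on $\ket v$ add up to at most $1$. But every limit point of their time averages has weight at least $2/3$, a contradiction. All orbits therefore merge, which completes the proof.\\

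We next consider imperfections in the interference. If $A_+\ne0$, the stationary solution of Eq.~(\ref{rates}) for $\epsilon/W\to0$ has
\begin{equation}
\frac{1-F}{F}=\frac{A_+B_-}{A_-B_+}. \label{floor}
\end{equation}
For a miscalibration $\Omega'\to(1+\xi)\Omega'$ with complex $\xi$, Eq.~(\ref{amps}) turns this into
\begin{equation}
3\Big|\frac{\zeta+3}{\zeta+1}\Big|^2\Big|\frac{\xi}{\theta-(1-\theta)\xi}\Big|^2\simeq\frac{n_0}{4}|\xi|^2 .
\end{equation}
At the detunings (\ref{point}) and large $C$, this is $9|\xi|^2/4C$.

We have also assumed a selection rule forbidding the decay $\ket e_3\to\ket d$. If a fraction $b$ of the decay violates it, then $A_+=b\gamma|\alpha_+|^2$, and Eq.~(\ref{floor}) is at most $n_0b\gamma/\re Z_+$. At the detunings (\ref{point}), $\re Z_+=(12C+13)\gamma/9$, so this is about $27b/4C^2$. Even without the selection rule, the error is thus quadratically smaller than in Ref.~\cite{KRS}. If only a fraction $b'$ of the decays of $\ket x$ ends in $\ket d$, and the rest in other stable levels, $n$ is simply divided by $b'$.

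The cancellation does not require identical atoms. For arbitrary couplings $g_j$ and detunings $\Delta_j$, both $K$ and $V_+$ are invariant under a joint SU(2) rotation of the three doublets and the two modes. By Schur's lemma, the amplitude on $\ket x$ is still a single number for all triplets, and one value of $\Omega'$ cancels it. What matters is the symmetry between the two polarizations.\\

For comparison, we now show what two $\Lambda$-atoms can do alone. Allow any finite number of modes $a_k$ with loss rates $\kappa_k$, any couplings $g_{jkm}\ket e_j\bra m a_k$, and any detunings, branching ratios and ground-state Hamiltonian. Allow also any weak coherent drive of the atoms and the modes. Put $C=\max_j\sum_{k,m}|g_{jkm}|^2/\kappa_k\gamma$. \emph{If the effective master equation with jump operators $LR$ has a unique stationary state, then}
\begin{equation}
1-F\ge\frac1{384C+100}. \label{nogo}
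\end{equation}
This covers the weak-driving regime of Refs.~\cite{KRS,RKS}. We have not optimized the constants.

To prove it, we may assume $F\ge0.99$. Let $\psi$ be the eigenvector of the stationary state with the largest eigenvalue $p\ge F$. Then $|\langle S|\psi\rangle|^2\ge2F-1\ge0.98$. This overlap is at most $\frac12+\sqrt{\nu_1\nu_2}$, where $\nu_{1,2}$ are the Schmidt weights of $\psi$, so both weights lie between $1/3$ and $2/3$. Call a map \emph{local} if it has the form $\Lambda=\sum_j\ket e_j\bra{b_j}$, with unnormalized qubit vectors $b_j$. Every state with one excited atom equals $\Lambda\psi$ for exactly one local $\Lambda$, and $\|\Lambda\|^2\le3\|\Lambda\psi\|^2$.

Write $R=X+\sum_ka_k^\dag Y_k$, where $X$ excites an atom and $Y_k$ acts on the qubits. With $Q_k=\sum_{j,m}g_{jkm}^*\ket m_j\bra e$, the equation $KR=-V_+$ reads
\begin{equation*}
\tilde\Delta X+\sum_kQ_k^\dag Y_k=-V_a,\qquad \tilde\delta_kY_k+Q_kX=-f_k .
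\end{equation*}
Here $\tilde\Delta=\sum_j(\Delta_j-i\gamma/2)\ket e_j\bra e$ and $\tilde\delta_k=\delta_k-i\kappa_k/2$. The atomic drive $V_a$ is local, and the cavity drives $f_k$ are numbers. For $z$ with one excited atom and qubit vectors $z_k$, the definition of $C$ gives the dual inequalities
\begin{align}
\sum_k\|Q_kz\|^2/\kappa_k&\le2C\gamma\|z\|^2,\notag\\
\Big\|\sum_kQ_k^\dag z_k\Big\|^2&\le2C\gamma\sum_k\kappa_k\|z_k\|^2. \label{dual}
\end{align}
Subtracting a constant from $Y_k$ changes only $V_a$, $f_k$ and the effective Hamiltonian, so we may take $\bra\psi Y_k\ket\psi=0$. Put $\Gamma_a=\gamma\|X\psi\|^2$ and $\Gamma_c=\sum_k\kappa_k\|Y_k\psi\|^2$. Spontaneous emission leaves a product state, whose fidelity with $\psi$ is at most $2/3$. The rate of leaving $\psi$ is therefore $\Gamma_{\rm out}\ge\Gamma_a/3+\Gamma_c$.

Define local maps by $X_0\psi=X\psi$ and $\Lambda\psi=\sum_kQ_k^\dag Y_k\psi$. Applying the two equations for $R$ to $\psi$ gives $V_a=-\tilde\Delta X_0-\Lambda$ and $f_k=-\bra\psi Q_kX_0\ket\psi$. Hence $X'=X-X_0$ satisfies
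\begin{align*}
\tilde\Delta X'+\sum_kQ_k^\dag Y_k&=\Lambda,\\
\tilde\delta_kY_k+Q_kX'&=-(Q_kX_0+f_k).
\end{align*}
Apply these to any unit vector $\phi$, take inner products with $X'\phi$ and $Y_k\phi$, and add the imaginary parts. The coupling terms cancel. Cauchy-Schwarz and Eq.~(\ref{dual}) then give
\begin{align*}
&\gamma\|X'\phi\|^2+\sum_k\kappa_k\|Y_k\phi\|^2\\
&\quad\le\frac4\gamma\|\Lambda\phi\|^2+\sum_k\frac4{\kappa_k}\|(Q_kX_0+f_k)\phi\|^2\\
&\quad\le24C\Gamma_c+64C\Gamma_a .
\end{align*}
Since $\gamma\|X_0\phi\|^2\le3\Gamma_a$, the total jump rate from $\phi$ is at most
\begin{equation*}
48C\Gamma_c+(128C+6)\Gamma_a\le(384C+18)\Gamma_{\rm out}.
\end{equation*}
If $\Gamma_{\rm out}=0$, the evolution is unitary and the stationary state is not unique. Otherwise, we use that a Hamiltonian does not change the population of an eigenvector of the state. Balancing the jumps into and out of $\psi$ gives $p\le(1-p)(384C+18)$, and Eq.~(\ref{nogo}) follows from $F\le p$. Our scheme evades this bound because the third atom lets the rate of leaving the target be arbitrarily small compared with the rate of entering it.\\

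The price of the higher fidelity is time. Start Eq.~(\ref{rates}) from a triplet with atom 3 in $\ket w$. Before reaching $\ket d\ket S$, the system spends a mean time $1/A_-$ in $\ket w\ket S$ and falls back to the triplets $B_-/A_-$ times on average. Including the repumping delays, the mean preparation time is
\begin{equation}
\tau=\Big(1+\frac{B_-}{A_-}\Big)\frac{1+U_+/r}{B_+}+\frac{1+U_-/r}{A_-}.
\end{equation}
At the detunings (\ref{point}) and large $C$, we have $B_+\simeq W/8$ and $A_-\simeq U_+\simeq W$, while $B_-$ and $U_-$ are $O(W/C)$. Thus $\tau\simeq9/W+8/r$. If atom 3 instead starts in $\ket d$ with the qubits in a triplet, one first waits a mean time $1/\epsilon$ for the reset. By Eq.~(\ref{main}), an error $\eta$ at fixed $C$ can be reached with $\tau\propto1/\eta$ and $1/\epsilon\propto1/\eta^2$. For $C\ll1$ the factor $n_0$ grows as $C^{-6}$, so there the result is one of principle.

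As an illustration, take $C=30$ and $\kappa=\gamma=2\pi\times6$ MHz, for which Eq.~(\ref{n0C}) gives $n_0=0.34$. With $W=r=2\times10^{-3}\gamma$ and $\epsilon=10^{-6}\gamma$, the leading term of Eq.~(\ref{main}) is $1.0\times10^{-3}$, with $\tau\approx0.25$ ms and $1/\epsilon\approx27$ ms. A $5\%$ miscalibration of $\Omega'$ adds about $2\times10^{-4}$. At the same cooperativity, the errors of Refs.~\cite{KRS} and \cite{RKS} are about $10\%$ and $5\%$, although those schemes converge on a microsecond scale. Our figures are evaluations of the leading-order formulas. Like Ref.~\cite{KRS}, they assume an idealized level scheme and stable ground states. Ground-state decoherence at a rate $\gamma_g$ would add an error of order $\gamma_g/\epsilon$, which limits how slow the reset can usefully be.\\

We have shown that the cooperativity does not bound the fidelity of dissipatively prepared entanglement. Two weakly driven $\Lambda$-atoms are limited to an error of order $1/C$. With one auxiliary atom that recognizes the singlet by interference and then stops emitting, the unique stationary state can be brought arbitrarily close to the singlet at any $C$. A better cavity then shortens the preparation and relaxes the calibration. It remains open whether an equally simple scheme exists with a single cavity mode, and what the best trade-off between error and convergence time is.

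\begin{thebibliography}{99}
\bibitem{Horodecki} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).
\bibitem{Pellizzari} T. Pellizzari, S. A. Gardiner, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{75}, 3788 (1995).
\bibitem{SM} A. S. S\o rensen and K. M\o lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).
\bibitem{Kraus} B. Kraus \emph{et al.}, Phys. Rev. A \textbf{78}, 042307 (2008).
\bibitem{VWC} F. Verstraete, M. M. Wolf, and J. I. Cirac, Nature Phys. \textbf{5}, 633 (2009).
\bibitem{KRS} M. J. Kastoryano, F. Reiter, and A. S. S\o rensen, Phys. Rev. Lett. \textbf{106}, 090502 (2011).
\bibitem{Busch} J. Busch, S. De, S. S. Ivanov, B. T. Torosov, T. P. Spiller, and A. Beige, Phys. Rev. A \textbf{84}, 022316 (2011).
\bibitem{RKS} F. Reiter, M. J. Kastoryano, and A. S. S\o rensen, New J. Phys. \textbf{14}, 053022 (2012).
\bibitem{Alba} J. Alba, J. T. Hansen, J.-B. S. B\'eguin, and A. S. S\o rensen, arXiv:2603.05701 (2026).
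\bibitem{Borregaard} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S\o rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{114}, 110502 (2015).
\bibitem{Ramette} J. Ramette, J. Sinclair, Z. Li, and V. Vuleti\'c, Phys. Rev. A \textbf{111}, 052426 (2025).
\bibitem{Metz} J. Metz and A. Beige, arXiv:quant-ph/0702095 (2007).
\bibitem{Carvalho} A. R. R. Carvalho, A. J. S. Reid, and J. J. Hope, Phys. Rev. A \textbf{78}, 012334 (2008).
\bibitem{Vollbrecht} K. G. H. Vollbrecht, C. A. Muschik, and J. I. Cirac, Phys. Rev. Lett. \textbf{107}, 120502 (2011).
\bibitem{KWE} M. J. Kastoryano, M. M. Wolf, and J. Eisert, Phys. Rev. Lett. \textbf{110}, 110501 (2013).
\bibitem{Qin} W. Qin, A. Miranowicz, P.-B. Li, X.-Y. L\"u, J. Q. You, and F. Nori, Phys. Rev. Lett. \textbf{120}, 093601 (2018).
\bibitem{RS} F. Reiter and A. S. S\o rensen, Phys. Rev. A \textbf{85}, 032111 (2012).
\bibitem{Hebenstreit} M. Hebenstreit, B. Kraus, L. Ostermann, and H. Ritsch, Phys. Rev. Lett. \textbf{118}, 143602 (2017).
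\end{thebibliography}

\end{document}
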